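# Exact three-body scattering hypervolumes of spinor Bose gases with zero-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-energy scattering problem of three identical bosons of any integer spin $f$ with zero-range interactions and arbitrary scattering lengths. The three-body scattering hypervolumes are given by a series of explicit integrals. When the scattering lengths share a sign, the series converges geometrically with an explicit error bound. Otherwise it does so after an Euler transformation. For $f=1$, the known hard-hypersphere formula $1689\,\tilde a^4$, valid to first order in $a_2-a_0$, is the start of this series, and the next term is $-679\,\tilde a^2(a_2-a_0)^2$. We also give analytic expressions for six universal constants of the spin-1 problem that were known only numerically.

## I. Introduction

The magnetism of a spinor Bose-Einstein condensate is controlled by differences between scattering lengths [1]. Three-body collisions add couplings that are measured by scattering hypervolumes [2], one for each symmetric three-body spin channel. Colussi, Greene and D'Incao classified these channels and found their scaling laws for widely separated scattering lengths [3].

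Mestrom *et al.* [4] computed the hypervolume $D_1$ of three spin-1 bosons with total spin 1, which depends on two scattering lengths $a_0$ and $a_2$. For $s$-wave interactions they determined six universal constants numerically, in the limits where one scattering length dominates. They also showed that the hard-hypersphere part of $D_1$ equals $1689\,\tilde a^4$, with $\tilde a=(5a_0+4a_2)/9$, to first order in $a_2-a_0$. Other ratios $a_0/a_2$ required a numerical solution.

With a single scattering length, the zero-energy problem is exactly solvable [5–8], because a Mellin transformation reduces it to a scalar difference equation. With several scattering lengths, that equation contains noncommuting matrices. The quantitative treatments of this case that we know are numerical [4,9,10], as is the recent coupled-channels method for the hypervolume [11].

In this paper we solve the matrix problem for every spin and all nonzero scattering lengths. We factorize the interaction as in Ref. [7] and expand in a Cayley transform that we show to be a contraction. The idea of such an expansion comes from the theory of composite materials [12]. Section II defines the problem, Section III presents the solution and its limits, and Section IV applies it to condensates. The derivations are in the appendices.

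## II. Scattering theory for identical spin-$f$ bosons

### A. Spin structure

We fix the total three-body spin and its projection, and label the remaining states by the spin $F$ of one pair. At zero range only even $F$ interact, with scattering lengths $a_F$. We write $A=\mathrm{diag}(a_F)$.

Particle exchange enters through the real symmetric matrix $W$ that represents the sum of the two cyclic spin permutations. This sum equals $2$ on fully symmetric states and $-1$ on states of mixed symmetry. For every $f$, therefore,

$$W=2\Pi_+-\Pi_-,\tag{1}$$

where $\Pi_\pm$ are complementary projectors. The incoming spin state is a real unit vector $Z=\Pi_+Z$. For $f=1$ and total spin 1, in the basis $F=0,2$ [4],

$$W=\frac13\begin{pmatrix}2&2\sqrt5\\2\sqrt5&1\end{pmatrix},\qquad Z=\frac13\begin{pmatrix}\sqrt5\\2\end{pmatrix}.\tag{2}$$

### B. Three-body transition amplitude

We set $\hbar$ and the atomic mass to one. Let $T(\mathbf q)$ be one Faddeev component of the transition amplitude, with spectator momentum $\mathbf q$ and $x=\sqrt3q/2$. It obeys the Skorniakov–Ter-Martirosian equation [13]

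$$2\pi^2(A^{-1}-x)\,T(\mathbf q)=Z\delta(\mathbf q)-W\!\int\frac{T(\mathbf k)\,d\mathbf k}{q^2+k^2+\mathbf q\cdot\mathbf k}.\tag{3}$$

The limit $a_F\to a_F-i0$ selects outgoing dimers. Substituting $T=AZ\delta(\mathbf q)/2\pi^2-g(x)/4\pi^4q^2$ gives

$$g=v+xA(1-W\Lambda)g,\qquad v\equiv AWAZ,\tag{4}$$

$$\Lambda g(x)=\frac{2}{\sqrt3\pi}\int_0^\infty\frac{dy}{y}\ln\frac{x^2+xy+y^2}{x^2-xy+y^2}\,g(y).$$

At small $x$ we have $g=v+g_1x+(g_2+g_L\ln x)x^2+\dots$. The hypervolume defined in Ref. [4] is then

$$D=-36\pi^2Z^T\Big[g_2+g_L\ln\frac{\sqrt3}{2\rho}\Big],\tag{5}$$

where $\rho$ is the arbitrary length in that definition.

On $x^s$, with $|\mathrm{Re}\,s|<1$, the operator $1-W\Lambda$ acts as the matrix

$$M(s)=1-W\lambda(s)=m_+\Pi_++m_-\Pi_-,\qquad\lambda(s)=\frac{4\sin(\pi s/6)}{\sqrt3\,s\cos(\pi s/2)},\tag{6}$$

with $m_+=1-2\lambda$ and $m_-=1+\lambda$.

The function $m_+$ vanishes at $s=\pm is_0$, where $s_0\approx1.00624$. Hence $g\simeq-c_+x^{is_0}-c_-x^{-is_0}$ at large $x$, with $c_\pm=\Pi_+c_\pm$. The model is completed by the three-body boundary condition [13]

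$$c_-=e^{i\varphi_0}Yc_+,\qquad Y=e^{-2\eta}|a_-|^{-2is_0}.\tag{7}$$

Here $\eta$ describes decay into deep dimers. The fixed phase $\varphi_0$, given in Appendix B, is chosen so that a trimer reaches threshold when all $a_F$ equal $a_-<0$. If several symmetric states share the same total spin, which requires $f\ge3$, then $Y$ is a matrix with $\|Y\|\le1$.

## III. Three-body scattering hypervolumes

### A. Arbitrary scattering lengths

The solution is built from two functions that depend neither on the spin nor on the $a_F$. For an even function $n(s)$ that is positive on the imaginary axis, define

$$\mathcal E[n](s)=\exp\Big[-\frac12\int_{-\infty}^\infty\ln n(it)\,\cot\pi(s-it)\,dt\Big]\tag{8}$$

for $0<\mathrm{Re}\,s<1$, and elsewhere by continuation. With $\tilde m=m_+(s^2-1)/(s^2+s_0^2)$, let

$$G_-=\mathcal E[m_-],\qquad G_+=\frac{\Gamma(s-is_0)\,\Gamma(2-s)}{\Gamma(1-s-is_0)\,\Gamma(1+s)}\,\mathcal E[\tilde m].\tag{9}$$

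We set $\mathcal G=G_+\Pi_++G_-\Pi_-$ and

$$N=\mathcal G(0)^{-1}=-i\sqrt{|m_+(0)|}\,\Pi_++\sqrt{m_-(0)}\,\Pi_-,\qquad\gamma=N\mathcal G'(0)=\gamma_+\Pi_++\gamma_-\Pi_-.$$

Next we choose a reference length $\bar a$. If the $a_F$ share a sign, $\bar a$ is real with that sign. Otherwise $\bar a=-i|\bar a|$. In every case we take $0\le\arg(-\bar a)\le\pi$. Define

$$\Omega=\mathrm{diag}\Big(\frac{a_F-\bar a}{a_F+\bar a}\Big),\qquad\hat\Omega(t)=\mathcal G(\tfrac12+it)^{-1}\,\Omega\,\mathcal G(\tfrac12+it).$$

For imaginary $s$ and $\nu$, let $K(s,\nu)=\sum_{n\ge1}K_n(s,\nu)$, where

$$K_n(s,\nu)=\pi\,i^{\,n-1}\,\mathrm{P}\!\!\int\frac{\hat\Omega(t_1)\cdots\hat\Omega(t_n)\;dt_1\cdots dt_n}{\cos\pi(s-it_1)\,\cos\pi(\nu-it_n)\prod_{j=1}^{n-1}\sinh\pi(t_j-t_{j+1})}\tag{10}$$

and P denotes iterated principal values.

**Main result.** *For any integer spin, any real nonzero $a_F$ and $\|Y\|<1$, the hypervolume is*

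$$D=\bar D-48\sqrt3\,i\sinh(2\pi s_0)\;h^T\zeta(1-r\zeta)^{-1}h,\tag{11}$$

$$\bar D=-48\sqrt3\pi\,v^T\Big\{M(0)\Big[\gamma+\ell+\ln\frac{-\bar a}{\rho}\Big]+NK(0,0)N\Big\}v-36\pi^2Z^TA^2M(0)v.\tag{12}$$

*Here $\ell=\ln\frac{\sqrt3}{2}+\frac{\pi}{2\sqrt3}-1$, $\zeta=(-\bar a)^{2is_0}Y$, and*

$$h=\Pi_+\Big[\frac{\pi}{i\sinh\pi s_0}+K(is_0,0)\Big]Nv,\qquad r=\Pi_+\Big[1+\frac{i\sinh2\pi s_0}{\pi}K(is_0,-is_0)\Big]\Pi_+.\tag{13}$$

*(i) If the $a_F$ share a sign, then $w\equiv\|\Omega\|<1$ and $K_n=O(w^n)$. In particular,*

$$\|K_n(0,0)\|\le\pi w^n.\tag{14}$$

*(ii) If the signs differ, $K$ stands for the Euler sum $\sum_{n\geq1}2^{-n}\sum_{k=1}^n\binom{n-1}{k-1}K_k$, which converges geometrically.*

The derivation occupies Appendices A–C. Equation (11) extends to $\eta=0$ wherever $1-r\zeta$ is invertible. Matrix elements between two different symmetric states follow by building the left-hand $Z$, $v$ and $h$ from the outgoing state.

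For $f=1$ and $a_0a_2>0$, the choice $|\bar a|=\sqrt{a_0a_2}$ gives

$$w=\frac{\big|\sqrt{|a_0|}-\sqrt{|a_2|}\big|}{\sqrt{|a_0|}+\sqrt{|a_2|}}.\tag{15}$$

Even for a ratio $a_0/a_2=4$, the expansion parameter is only $1/3$. By Eq. (14), stopping at order $n$ changes $\bar D$ by at most

$$48\sqrt3\pi^2\,|Nv|^2\,\frac{w^{n+1}}{1-w}.\tag{16}$$

Since $D$ is analytic for $\|Y\|<1$, its average over the phase of $Y$ is its value at $Y=0$, namely $\bar D$. Thus $\mathrm{Re}\,\bar D$ is the center of the Efimov oscillations, which is the hard-hypersphere contribution $D_{\rm hh}$ of Ref. [4]. Equation (12) determines it for every ratio of the scattering lengths.

### B. Nearly equal scattering lengths

Suppose that the symmetric state is unique, as it is for $f\le2$. Let

$$\tilde a=Z^TAZ,\qquad\Delta^2=Z^TA^2Z-\tilde a^2,\qquad\delta=\max_F|a_F-\tilde a|.$$

Expanding Eq. (12) gives (Appendix D)

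$$\bar D=(1689.6-4672i)\,\tilde a^4+c\,\tilde a^2\Delta^2+\big(1481.9\,\tilde a^4-2059\,\tilde a^2\Delta^2\big)\ln\frac{-\tilde a}{\rho}+O(\delta^3).\tag{17}$$

The terms in $\tilde a^4$ are the spinless result [4,14]. The new coefficient $c$ is the same for all spins and channels:

$$c=-48\sqrt3\pi\Big[m_-(\gamma_-+\ell)-4m_+(\gamma_++\ell)+2m_+(J-1)-4i\sqrt{|m_+|m_-}\,I\Big]-108\pi^2,\tag{18}$$

with $m_\pm$ taken at $s=0$. The constants $I$ and $J$ are

$$I=\frac\pi2\int\frac{p(t)\,dt}{\cosh\pi t},\qquad J=\frac{\pi}{2i}\,\mathrm P\!\!\int\!\!\int\frac{p(t)p(t')\,dt\,dt'}{\sinh\pi(t+t')},\qquad p(t)=\frac{G_+(\frac12+it)}{G_-(\frac12+it)\cosh\pi t}.\tag{19}$$

Their values (Appendix E) give $c\approx(-2.75+6.33i)\times10^3$. For spin 1 we have $\Delta^2=\frac{20}{81}(a_2-a_0)^2$, so that with $\rho=|\tilde a|$,

$$D_{1,\rm hh}\approx1690\,\tilde a^4-679\,\tilde a^2(a_2-a_0)^2+O(\delta^3).\tag{20}$$

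### C. Widely separated scattering lengths

We now take $f=1$ and write $G_F=\mathcal E[M_{FF}]$ and $\gamma_F=G_F'(0)/G_F(0)$. If only $a_F$ is nonzero, the problem is scalar and the method of Refs. [5–8] applies. We find

$$D_1=L_Fa_F^4\Big[\ln\frac{-a_F}{\rho}+\ell+\gamma_F+\frac{\sqrt3\pi}{4W_{FF}}\Big],\qquad L_F=32\pi^2Z_F^2W_{FF}^2\Big(W_{FF}-\frac{3\sqrt3}{2\pi}\Big).\tag{21}$$

The $L_F$ are the coefficients of the logarithms in Ref. [4]. For $a_F>0$ the imaginary part is exactly $\pi L_Fa_F^4$.

Next let the two scattering lengths satisfy $0<a_k\ll-a_l$, with $\eta=0$, and let $s_1\in(0,1)$ be the zero of $M_{ll}$. Leading-order asymptotic matching gives

$$\mathrm{Im}\,D_1\simeq-C^{(k)}a_l^4\Big|\frac{a_k}{a_l}\Big|^{2s_1}\frac{\sinh^2\pi s_0+\sin^2\pi s_1}{\sinh^2\pi s_0+\sin^2\Phi}\,\sin^2(\Phi-\Phi_0),\tag{22}$$

$$C^{(k)}=\frac{20\pi^3|L_l|}{9W_{ll}^2\sin^2\pi s_1\,(\sinh^2\pi s_0+\sin^2\pi s_1)}\left|\frac{G_+G_-}{G_l^2\,M_{ll}'}\right|^2_{s=s_1}.\tag{23}$$

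Here $\Phi=s_0\ln a_k+\text{const}$ and $\Phi_0=\arg\sin\pi(s_1+is_0)$. The oscillating factor in Eq. (22) has maximum one. It differs by less than 1% from the pure $\sin^2$ law of Refs. [3,4].

Table I compares these expressions with the six constants of Ref. [4]. Nothing has been fitted.

**Table I.** Universal spin-1 constants. In the first four rows, $\rho$ is the modulus of the large scattering length.

| Quantity | Eqs. (21), (23) | Numerics of Ref. [4] |
|---|---|---|
| $\mathrm{Re}\,D_1/a_0^4$, $a_0\to\pm\infty$ | 5.486 | 5.485(5) |
| $\mathrm{Re}\,D_1/a_2^4$, $a_2\to\pm\infty$ | −24.765 | −24.77(1) |
| $\mathrm{Im}\,D_1/a_0^4$, $a_0\to+\infty$ | −39.278 | −39.28(1) |
| $\mathrm{Im}\,D_1/a_2^4$, $a_2\to+\infty$ | −24.188 | −24.19(1) |
| $C^{(0)}$ | 12.87 | 12.87(1) |
| $C^{(2)}$ | 5.89 | 5.89(1) |

## IV. Spinor condensates

The three-body spin-exchange strength of a spin-1 condensate is $(D_3-D_1)/5$ [3,4]. The hypervolume $D_3$ is the one-channel case of Eq. (11), with scattering length $a_2$. The zero-range value of this strength is therefore now known for all $a_0$ and $a_2$.

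Reference [4] found that the hard-hypersphere term also dominates when the scattering lengths are positive and close to the van der Waals length $r_{\rm vdW}$. With the values listed there, the second term of Eq. (20) raises $\mathrm{Re}(D_3-D_1)$ by $13\,r_{\rm vdW}^4$ for $^{23}$Na and by $4.5\,r_{\rm vdW}^4$ for $^{41}$K. Both shifts are below 2%, which supports the first-order estimates made for these atoms.

For the ratio $a_0/a_2\approx3.4$ of $^7$Li, the second term is about 40% of the first. The first-order formula then fails, while the series has $w\approx0.29$. Finite-range effects must also be included for that atom, because its $a_2$ is small.

Spin-2 $^{85}$Rb is better suited to a zero-range description. Its scattering lengths are $(a_0,a_2,a_4)\approx-(8.97,6.91,4.73)\,r_{\rm vdW}$ [3]. Equation (11) gives all five of its hypervolumes in terms of their three-body parameters, with $w\le0.16$.

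## V. Conclusion

We have obtained the zero-range three-body scattering hypervolumes for every integer spin and all nonzero scattering lengths. For spin 1, the solution replaces a first-order approximation around $a_0=a_2$ by a convergent series. It gives the second-order term explicitly, and its building blocks account for the six known numerical constants. Finite-range corrections and resonant $p$-wave interactions lie outside this model.

## Appendix A: Reduction to a difference equation

Put $B=-A^{-1}$ and $u=v-g$. Equation (4) becomes

$$[B+x(1-W\Lambda)]u=xM(0)v.$$

We seek solutions for which $x^{-1/2}u$ and $x^{1/2}(u-v-c_+x^{is_0}-c_-x^{-is_0})$ lie in $L^2(dx/x)$, first for $\mathrm{Im}\,B<0$.

The transform $\hat u(s)=\int_0^\infty u\,x^{-s}dx/x$ then continues to the strip $|\mathrm{Re}\,s|\le\frac12$ and is square integrable on its edges. Its only poles there are at $0$ and $\pm is_0$, with residues $v$ and $c_\pm$. The integral equation is equivalent to

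$$B\hat u(s+1)=-M(s)\hat u(s).\tag{A1}$$

Define $\chi$ by $\hat u=v/s+\chi+O(s)$. Equation (A1) continues $\hat u$ to the right, with $\hat u(s+2)=AM(s+1)AM(s)\hat u(s)$. Near $s=0$,

$$M(s)=M(0)+O(s^2),\qquad M(1+s)=\frac{\kappa W}{s}+M_1+O(s),$$

where $\kappa=4/(\sqrt3\pi)$ and $M_1=1+\kappa\big(\frac{\pi}{2\sqrt3}-1\big)W$.

Move the inversion contour from $\mathrm{Re}\,s=\frac12$ to $\frac52$. Because $M\hat u$ is regular at $\pm is_0$, only the poles at $s=1$ and $s=2$ are crossed. The second gives

$$g_L=\kappa AWAM(0)v,\qquad g_2=\kappa AWAM(0)\chi+AM_1AM(0)v.$$

Using $Z^TAWA=v^T$ in Eq. (5), we obtain

$$D=-48\sqrt3\pi\,v^TM(0)\big[\chi+(\ell-\ln\rho)v\big]-36\pi^2Z^TA^2M(0)v.\tag{A2}$$

It remains to find $\chi$.

The zeros of $m_\pm$ have real $s^2$, since apart from spurious real roots they are eigenvalues of a self-adjoint hyperangular problem [15]. Moreover, $\lambda>1$ on $(-1,1)$, and $\lambda(it)$ decreases monotonically to zero for $t>0$. Hence $m_-$ and $\tilde m$ have no zeros in the strip and are positive on the imaginary axis.

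The Plemelj formula applied to Eq. (8) gives $\mathcal E[n](s+1)=n(s)\mathcal E[n](s)$. Evenness of $n$ gives $\mathcal E[n](s)\,\mathcal E[n](1-s)=1$. Including the gamma functions of Eq. (9), we have

$$\mathcal G(s+1)=M(s)\mathcal G(s),\qquad\mathcal G(s)\mathcal G(1-s)=1.\tag{A3}$$

In particular, $M(0)\mathcal G(0)=N$. In the strip, $G_\pm$ have no zeros, and their only singularity is a simple pole of $G_+$ at $is_0$, whose residue we call $\varrho$. On the line $s=\frac12+it$,

$$|G_-|=1,\qquad|G_+|^2=\frac{\cosh\pi(t+s_0)}{\cosh\pi(t-s_0)}.\tag{A4}$$

Both $\mathcal G$ and $\mathcal G^{-1}$ are therefore bounded on this line.

## Appendix B: Series solution

### 1. Operator form

Write $\hat u=\mathcal G\hat y$. In the strip, $\hat y$ has poles only at $0$ and $-is_0$, with residues $Nv$ and $d=c_-/G_+(-is_0)$. By Eq. (A3), Eq. (A1) becomes

$$(\mathcal G^{-1}B\mathcal G+x)\,y=x\,(Nv+d\,x^{-is_0}).\tag{B1}$$

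We regard this as an equation for $x^{-1/2}y$ in $L^2(dx/x)$, with $\mathcal G$ acting by multiplication on the line $\mathrm{Re}\,s=\frac12$. The operator on the left is $\mathcal G^{-1}(B+H)\mathcal G$, where $H=\mathcal G\,x\,\mathcal G^{-1}$. Since $H$ is similar to $x$, the operator $b+H$ is invertible for every number $b\notin(-\infty,0]$.

Define

$$P(s)=\hat u(-s^*)^\dagger M(s)\,\hat u(s),\qquad\mu=\frac{d}{dt}m_+(it)\Big|_{t=s_0}>0.\tag{B2}$$

The domain of $H$ consists of the functions $\psi=x^{-1/2}u$ with $v=c_-=0$. For these, Parseval's formula and the residue at $is_0$ give

$$2i\,\mathrm{Im}\langle\psi,H\psi\rangle=\Big(\int_{\mathrm{Re}\,s=-1/2}-\int_{\mathrm{Re}\,s=1/2}\Big)\frac{P(s)\,ds}{2\pi i}=-i\mu|c_+|^2.$$

For $b=-i|b|$ it follows that

$$\|(b-H)\psi\|^2-\|(b+H)\psi\|^2=4|b|\,\mathrm{Im}\langle\psi,H\psi\rangle\le0.$$

Thus $U=(b-H)(b+H)^{-1}$ satisfies $\|U\|\le1$.

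### 2. Expansion and error bound

Keep $b=-i|b|$. Every diagonal $B$ with $\mathrm{Im}\,B<0$ can be written as $B=b(1-\Omega)(1+\Omega)^{-1}$ with $\|\Omega\|<1$. Then

$$1+(b+H)^{-1}(B-b)=(1-U\Omega)(1+\Omega)^{-1}.$$

Hence $B+H$ is invertible, and

$$(B+H)^{-1}(B-b)=-2b\,(b+H)^{-1}\sum_{n\ge1}\Omega(U\Omega)^{n-1}\tag{B3}$$

converges in norm.

Consider Eq. (B1) with right-hand side $x^{1+\nu}$, where $\mathrm{Re}\,\nu=0$. For $B=b$ its solution is $y_b=x^{1+\nu}/(b+x)$. In general it is $y_b-\mathcal G^{-1}(B+H)^{-1}(B-b)\mathcal G\,y_b$. The Mellin transform of this solution is

$$\mathcal F(s,\nu)=b^{\nu-s}\Big[\frac{\pi}{\sin\pi(s-\nu)}+\sum_{n\geq1}K_n(s,\nu)\Big],\tag{B4}$$

$$K_n=2b^{1+s-\nu}\int_0^\infty\frac{dx}{x}\,\frac{x^{1/2-s}}{b+x}\;\hat\Omega\Big(\frac{b-x}{b+x}\,\hat\Omega\Big)^{n-1}\frac{x^{1/2+\nu}}{b+x}.\tag{B5}$$

At fixed $\Omega$, Eq. (B5) is analytic in $b$ off the negative axis. It is also invariant under positive rescalings of $b$, because $\hat\Omega$ commutes with dilations. It is therefore independent of $b$.

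To evaluate $K_n$ we take $b=1$. In the variable $t$, the function $x^{1/2+\nu}/(1+x)$ becomes $\pi/\cos\pi(\nu-it)$. Multiplication by $(1-x)/(1+x)$ becomes the principal-value kernel $i/\sinh\pi(t-t')$. This yields Eq. (10). Since $\hat\Omega(t)^T=\hat\Omega(-t)$, we also have $K(s,\nu)^T=K(-\nu,-s)$.

To bound $K_n$ we take $b=-i$. The central operator in Eq. (B5) is $\mathcal G^{-1}\Omega(U\Omega)^{n-1}\mathcal G$, so $K_n=O(w^n)$. For $s=\nu=0$, the squared norms of the two end vectors in the $\pm$ channels are

$$\frac\pi2\int\frac{e^{-\pi t}\,|G_\pm(\frac12+it)|^2}{\cosh^2\pi t}\,dt.$$

By Eq. (A4) and the residue theorem, this equals $\pi/2$ for $G_-$. For $G_+$ it equals

$$\frac\pi2\big[2\coth(\pi s_0)(1-e^{-\pi s_0})-1\big]<\frac\pi2.$$

The Cauchy–Schwarz inequality then gives Eq. (14).

Dilations also give

$$\mathcal F(s,\nu;\tau B)=\tau^{\nu-s}\mathcal F(s,\nu;B)\tag{B6}$$

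for $\tau>0$, and hence for complex $\tau$ by continuation. Real $a_F$ of a common sign are reached from purely imaginary $B$ by an overall phase rotation, which leaves $\Omega$ unchanged. Equation (B4) therefore holds for them with $b=-1/\bar a$. This proves statement (i).

### 3. Three-body boundary condition

The solution of Eq. (B1) is $\hat y=\mathcal F(s,0)Nv+\mathcal F(s,-is_0)d$. Let $e=\Pi_+\hat y(is_0)$, so that $c_+=\varrho e$, and let $S=\sinh2\pi s_0$.

The reflection formula for the gamma function gives $|\varrho|=S|G_+(-is_0)|/\pi$. We may therefore choose $e^{i\varphi_0}=iSG_+(-is_0)/(\pi\varrho)$, and Eq. (7) reads $d=(iS/\pi)Ye$. Evaluating $\hat y$ at $is_0$ gives

$$e=b^{-is_0}h+r\zeta e.\tag{B7}$$

Expanding $\mathcal G\hat y$ at $s=0$ gives

$$v^TM(0)\chi=v^T\big[M(0)(\gamma-\ln b)+NK(0,0)N\big]v+b^{-is_0}h^Td.$$

Solving Eq. (B7) for $e$ and inserting the result in Eq. (A2) yields Eqs. (11) and (12). The invertibility of $1-r\zeta$ is shown in Appendix C.

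## Appendix C: Scattering lengths of arbitrary signs

The commutator of $\mathcal G$ with $(1+x)^{-1}$ has a kernel proportional to

$$\frac{\mathcal G(\frac12+it)-\mathcal G(\frac12+it')}{\sinh\pi(t-t')}.$$

This kernel is square integrable because $d\mathcal G/dt$ is. Consequently $(B+H)(1+H)^{-1}$ differs from $(B+x)(1+x)^{-1}$ by a compact operator. It is an analytic family of Fredholm operators of index zero wherever no $B_F$ lies in $(-\infty,0]$.

For real $B$, this domain contains $iB$. We use the rotated problem, in the manner of complex scaling [16]. Take any solution for $iB$ and multiply its transform by $e^{i\pi s/2}$. The result $\hat u$ solves Eq. (A1) for $B$.

Because $B$ is real and $M$ is even and Hermitian on the real axis, Eq. (A1) gives

$$P(s+1)=-\hat u(-s^*)^\dagger B\,\hat u(s+1)=P(s).$$

Furthermore, $P=O(e^{-\pi\,\mathrm{Im}\,s})$ at large $|\mathrm{Im}\,s|$. A function of period one with this bound vanishes at $+i\infty$ and tends to a constant $P_\infty$ at $-i\infty$. Since $M(it)>0$ for $|t|>s_0$, we have $P_\infty\ge0$. Summing the residues at $0$ and $\pm is_0$ over one period gives the optical theorem

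$$2\,\mathrm{Im}\big[v^TM(0)\chi\big]=\mu\big(|c_+|^2-|c_-|^2\big)+\frac{P_\infty}{2\pi}.\tag{C1}$$

Now let $v=0$ and $\|Y\|<1$. Equation (C1) forces $c_\pm=0$ and $P_\infty=0$. Then $P$ is entire and bounded and vanishes at infinity, so $P\equiv0$. Positivity of $M(it)$ gives $\hat u(it)=0$ for $t>s_0$, and hence $\hat u\equiv0$.

For $Y=0$, this shows that $iB+H$ is injective and therefore invertible. By Eq. (B6) and the analytic Fredholm theorem, $\mathcal F$ continues analytically from $\mathrm{Im}\,B<0$ to a neighborhood of every real invertible $B$. In particular, the limit $a_F-i0$ exists. For general $\|Y\|<1$, the same argument shows that Eq. (B7) has no homogeneous solution, so $1-r\zeta$ is invertible.

For mixed signs we take $\bar a=-i|\bar a|$, which gives $\|\Omega\|=1$. The function $\sum_nK_nz^n$ is analytic for $|z|<1$ by Appendix B, and near $z=1$ by the preceding paragraph.

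The substitution $z=\xi/(2-\xi)$ maps the closed unit disk onto a disk that meets the unit circle only at $z=1$. The Taylor series in $\xi$ thus has radius of convergence larger than one. At $\xi=1$ it is the Euler sum, which proves statement (ii).

## Appendix D: Special cases

### 1. Nearly equal scattering lengths

Take $\bar a=\tilde a$ and units in which $|\tilde a|=1$. Put $E=A/\tilde a-1$ and $\epsilon=EZ$. Then $\Pi_+\epsilon=0$, $|\epsilon|^2=\Delta^2$ and $\Omega=E/2-E^2/4+O(\delta^3)$. To the order needed,

$$\Pi_+v=(2-\Delta^2)Z,\qquad\Pi_-v=\epsilon,\qquad Z^TA^2M(0)v=2m_+(0)+3\Delta^2.$$

The last relation uses $m_++2m_-=3$. The terms $n=1,2$ of Eq. (10) give

$$Z^TK(0,0)Z=\tfrac12(J-1)\Delta^2,\qquad\Pi_-K(0,0)Z=I\epsilon.$$

Inserting these in Eq. (12) gives Eqs. (17) and (18).

### 2. One nonzero scattering length

Only the component $u_F$ survives, and $v=a_F^2W_{FF}Z_F$. The scalar version of Eq. (A1) is solved by

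$$\hat u_F=\frac{\pi v}{\sin\pi s}\,(-a_F)^s\,\frac{G_F(s)}{G_F(0)}.\tag{D1}$$

Thus $\chi=v[\ln(-a_F)+\gamma_F]$, and Eq. (A2) gives Eq. (21).

### 3. Widely separated scattering lengths

Here we match two regions at leading order and do not bound the remainder.

For $x\ll1/a_k$, the solution is Eq. (D1) with $F=l$. Its pole at $-s_1$ gives $u_l-v\simeq\alpha x^{-s_1}$ for $x\gg1/|a_l|$. The identity $G_l(s)G_l(-s)M_{ll}(s)=1$ fixes

$$|\alpha|=\frac{\pi|v|\sqrt{M_{ll}(0)}\;|a_l|^{-s_1}}{\sin(\pi s_1)\,|M_{ll}'(s_1)|\,G_l(s_1)}.$$

For $x\gg1/|a_l|$, we set $B_l=0$ in Eq. (A1). This gives $\hat u_l=-(M_{lk}/M_{ll})\hat u_k$ and $\hat u_k(s+1)=a_k(m_+m_-/M_{ll})\hat u_k(s)$. The solution with the required poles is

$$\hat u_k=\mathcal N(-a_k)^s\,\frac{G_+G_-}{G_l}\Big[\frac{\pi}{\sin\pi(s+s_1)}+\frac{\pi\beta}{\sin\pi(s+is_0)}\Big].$$

Equating the modulus of the residue of $\hat u_l$ at $-s_1$ to $|\alpha|$, and using $m_+m_-=-M_{lk}^2$ at $s_1$, we find

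$$|\mathcal N|=|\alpha|\,a_k^{s_1}\left|\frac{M_{lk}G_+G_-}{G_l}\right|_{s=s_1},\qquad M_{lk}(s_1)^2=\frac{20}{9W_{ll}^2}.$$

For $\eta=0$, the boundary condition gives

$$\beta=\frac{iS\,\zeta'}{(1-\zeta')\sin\pi(s_1+is_0)},\qquad\zeta'=e^{2i\Phi-2\pi s_0}.$$

The factor $G_-/G_l$ has the same modulus at $\pm is_0$, so it only shifts the real phase $\Phi$.

As $s\to-i\infty$, we have $M\to1$ and $|G_+G_-/G_l|\to e^{-\pi s_0}$. Therefore

$$P_\infty=4\pi^2|\mathcal N|^2\big|e^{-\pi s_0-i\pi s_1}+\beta\big|^2=\frac{4\pi^2|\mathcal N|^2\sin^2(\Phi-\Phi_0)}{\sinh^2\pi s_0+\sin^2\Phi}.$$

Equations (A2) and (C1) give $\mathrm{Im}\,D_1=-12\sqrt3P_\infty$, which yields Eqs. (22) and (23).

## Appendix E: Values of the constants

The decimal values in this paper come from hand evaluation of the integrals with the trapezoidal rule at step $0.2$. They carry no rigorous error bars, and the main result does not depend on them.

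Differentiating Eq. (8) gives

$$\frac{\mathcal E[n]'(0)}{\mathcal E[n](0)}=\ln n(0)-\pi\int_0^\infty\frac{\ln[n(it)/n(0)]}{\sinh^2\pi t}\,dt.$$

For $n=M_{00}$, $M_{22}$, $m_-$ and $\tilde m$, the values are $-2.2424$, $-0.6276$, $0.8902$ and $0.3433$. The first three are $\gamma_0$, $\gamma_2$ and $\gamma_-$. Adding the gamma-function terms to the last gives $\gamma_+=0.6969-i\pi\coth\pi s_0$.

In Eq. (23), $|G_+G_-/G_l^2|^2$ equals $2.550$ for $l=2$ and $0.5085$ for $l=0$. The corresponding values of $|M_{ll}'(s_1)|$ are $3.607$ and $1.141$.

The modulus of $p(t)$ follows from Eq. (A4). Its phase is odd in $t$ and takes the following values.

| $t$ | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 | 1.2 | 1.4 | 1.6 | 1.8 | 2.0 |
|---|---|---|---|---|---|---|---|---|---|---|
| $-\arg p$ | 0.120 | 0.268 | 0.477 | 0.781 | 1.176 | 1.578 | 1.896 | 2.120 | 2.274 | 2.383 |

For the principal value in $J$ we use the staggered grids $t\in0.4\,\mathbb Z$ and $t'\in0.2+0.4\,\mathbb Z$. The results are $I\approx1.384-0.304i$ and $J\approx-0.603-1.214i$.
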